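\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[GHM AdS structures with essential singularities]{Globally hyperbolic maximal anti-de Sitter\\ structures with essential singularities}
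\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a punctured surface of negative Euler characteristic. Tamburelli described the globally hyperbolic maximal anti-de Sitter structures on $\Sigma\times\R$ that come from meromorphic quadratic differentials. We remove every assumption on the singularities. The bundle over Teichm\"uller space of all holomorphic quadratic differentials on $\Sigma$ parameterises exactly the pairs of points in Fricke space decorated at the ends by signs or by achronal curves for which an explicit capacity vanishes. The main tool is a formula that recovers the metric of any complete maximal surface in $\AdS_3$ from its boundary at infinity, up to a universal bi-Lipschitz constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A globally hyperbolic maximal (GHM) anti-de Sitter three-manifold with a closed Cauchy surface of genus at least two can be described in two ways. By Mess \cite{Mess}, it is determined by a pair of points in Teichm\"uller space. By Krasnov and Schlenker \cite{KS}, it is determined by the conformal structure of its maximal surface and the holomorphic quadratic differential $q$ whose real part is the second fundamental form. Tamburelli extended this dictionary to a surface $\Sigma$ with $k$ punctures and $\chi(\Sigma)<0$. He proved that differentials with poles of order at most two correspond to pairs of hyperbolic structures with a sign at each end that is a funnel for both \cite[Theorem D]{Treg}. He then treated poles of order at least three, which produce light-like polygons at infinity \cite{Twild}. See also \cite{Tpoly,Gupta,Mor}, and \cite{Nie} for convex projective structures. In all these works the differential is meromorphic.

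In this paper we impose no condition on $q$ at the punctures. Existence of the maximal surface is not the difficulty: every holomorphic $q$ gives a complete maximal surface \cite{Wan,WA,LM}, and so does every admissible curve at infinity \cite{LTW}. The difficulty is to decide which curves give ends that are conformally punctures. Quasicircles bound surfaces bi-Lipschitz to $\h^2$ \cite{BS,LT}, and light-like polygons bound conformal planes \cite{Tpoly,Mor}. We know of no earlier criterion for a general curve.

The boundary at infinity of $\AdS_3$ is $\RP^1\times\RP^1$. A \emph{monotone curve} $\CC\subset\R^2$ is the image of a map $\sigma\mapsto(x(\sigma),y(\sigma))$, $\sigma\in\R$, with $x,y$ non-decreasing and $x+y=\sigma$. A \emph{chord} of $\CC$ is a pair $(\sigma,\tau)$ such that
\[
\Delta x=x(\tau)-x(\sigma)>0\qquad\text{and}\qquad\Delta y=y(\tau)-y(\sigma)>0 .
\]
We give the surface $P(\CC)$ of all chords the metric
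\begin{equation}\label{eq:metric}
g_\CC=D_\sigma^2\,d\sigma^2+D_\tau^2\,d\tau^2,\qquad D=-\log(\Delta x\,\Delta y),
\end{equation}
where subscripts denote partial derivatives.

\medskip\noindent
{\bf Theorem A.} {\it There is a universal constant $L$ with the following property. Let $S\subset\AdS_3$ be a complete maximal surface whose boundary at infinity $\Lambda$ contains $(\infty,\infty)$. Then $\CC=\Lambda\cap\R^2$ is a monotone curve, and $S$ is $L$-bi-Lipschitz to $(P(\CC),g_\CC)$, equivariantly for the stabiliser of $\Lambda$ and $(\infty,\infty)$ in $\PSL(2,\R)^2$.}
\medskip

A GHM structure on $\Sigma\times\R$ is encoded by a tuple $(h_l,h_r,\epsilon_1,\dots,\epsilon_k)$, as we recall in Lemma \ref{lm:decor}. Here $h_l,h_r$ are complete hyperbolic structures on $\Sigma$, and $\epsilon_j$ describes the curve at infinity at the $j$-th end. If this end is a cusp for $h_l$ or $h_r$, then $\epsilon_j=0$. Otherwise $\epsilon_j$ is either a sign $\pm1$, standing for a saw-tooth, or a monotone curve $\Gamma$ that is \emph{periodic}, that is, invariant under translation by $(1,1)$.

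For a periodic $\Gamma$, let $E(\Gamma)$ be the half-open annulus of chords with $\tau\le\sigma+2$, modulo the period. Define
\[
\capa(\Gamma)=\inf_F\iint_{E(\Gamma)}\Big(\Big|\frac{D_\tau}{D_\sigma}\Big|F_\sigma^2+\Big|\frac{D_\sigma}{D_\tau}\Big|F_\tau^2\Big)\,d\sigma\,d\tau ,
\]
where $F$ ranges over the compactly supported Lipschitz functions equal to $1$ on $\{\tau=\sigma+2\}$. We call $\Gamma$ \emph{recurrent} if $\capa(\Gamma)=0$.

\medskip\noindent
{\bf Theorem B.} {\it The $j$-th end of the maximal surface is conformally a puncture if and only if $\epsilon_j\in\{0,\pm1\}$ or $\epsilon_j$ is a recurrent curve.}
\medskip

Call a subset of $\R$ \emph{polar} if it has zero logarithmic capacity. Call $\Gamma$ \emph{log-singular} if $\Gamma\subset(E_1\times\R)\cup(\R\times E_2)$ with $E_1,E_2$ polar. For graphs of homeomorphisms this is Bishop's notion \cite{Bishop}. It is the natural candidate for a simpler form of recurrence. We show that it is necessary, that polar sets cannot be replaced by a smaller class, and that it is not sufficient.

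\medskip\noindent
{\bf Theorem C.} {\it
\begin{enumerate}[i)]
\item Every recurrent curve is log-singular.
\item Let $K\subset\R$ be closed and $\Z$-invariant. The set $\{(x,x):x\in K\}$ lies on a recurrent curve if and only if $K$ is polar.
\item There is a periodic light-like staircase, with one accumulation point of corners in each period, that is not recurrent. Yet each of its points has a neighbourhood that is, up to translating and rescaling the axes, an arc of a recurrent curve.
\end{enumerate}}
\medskip

Thus recurrence cannot be tested near each point separately. We do not have a closed-form test for it in general.

Let $\QQ(\Sigma)$ be the bundle over the Teichm\"uller space of $\Sigma$ whose fibre consists of \emph{all} holomorphic quadratic differentials on the punctured surface. Our main result is the following.

\medskip\noindent
{\bf Theorem D.} {\it The bundle $\QQ(\Sigma)$ is homeomorphic, via the embedding data of the maximal surface, to the space of GHM structures $(h_l,h_r,\epsilon_1,\dots,\epsilon_k)$ in which $h_l,h_r$ are arbitrary and
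\[
\epsilon_j\in\begin{cases}\{\pm1\}\cup\{\text{recurrent curves}\}&\text{if the $j$-th end is a funnel for $h_l$ and $h_r$,}\\ \{0\}&\text{otherwise.}\end{cases}
\]
These structures form a dense $G_\delta$ in the deformation space $\GH(\Sigma)$.}
\medskip

The structures of \cite{Treg} are those in which no $\epsilon_j$ is a curve. In those of \cite{Twild} every $\epsilon_j$ is a polygon. Theorem D shows that once essential singularities are allowed, the parameterisation reaches a generic structure. As in \cite{Treg}, there is a consequence for minimal Lagrangian maps.

\medskip\noindent
{\bf Theorem E.} {\it Let $h,h'$ be complete hyperbolic structures on $\Sigma$ with the same cusps. For each pair of corresponding funnels, prescribe an orientation preserving homeomorphism of their ideal boundaries, with a lift $\varphi_j:\R\to\R$. The graph of the minimal Lagrangian diffeomorphism $(\Sigma,h)\to(\Sigma,h')$ with these boundary values has finite conformal type if and only if the graphs of all the $\varphi_j$ are recurrent. This holds for a dense $G_\delta$ set of boundary values, and only for log-singular ones.}

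\subsection*{Outline of the paper}
Section \ref{sec:back} collects the known results that we use. Theorem A is proved in Section \ref{sec:model} and Theorem B in Section \ref{sec:ends}. Section \ref{sec:rec} studies recurrent curves and proves Theorem C. Theorems D and E are proved in Sections \ref{sec:para} and \ref{sec:app}.

\section{Background material}\label{sec:back}

Throughout, $\Sigma$ is a closed, connected, oriented surface with $k\ge1$ points removed, and $\chi(\Sigma)<0$. The letter $C$ denotes a positive constant that may change from line to line.

\subsection{Complete maximal surfaces in $\AdS_3$}
The space $\AdS_3$ is the quadric $\{p\in\R^{2,2}:\langle p,p\rangle=-1\}$ modulo $\pm1$. Its boundary at infinity, the set of null lines, is identified with $\RP^1\times\RP^1$, and the identity component of its isometry group with $\G=\PSL(2,\R)^2$. The light-like lines of the boundary are horizontal or vertical. A \emph{meridian} is a closed curve in $\RP^1\times\RP^1$ along which both coordinates are non-decreasing and of degree one, and which is not the union of a horizontal and a vertical circle. These are the semi-positive loops of \cite{LTW}.

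We lift a complete maximal surface $S$ to the quadric. We write $I$ for its metric, $J$ for its complex structure, $N$ for its future unit normal and $B=dN$ for its shape operator. The eigenvalues of $B$ are $\pm\lambda$, and the curvature of $I$ is $-1+\lambda^2$. We use the following facts.

\begin{enumerate}
\item[(M1)] The boundary at infinity is a homeomorphism from the space of complete maximal surfaces, with smooth convergence on compact sets, to the space of meridians, with the Hausdorff topology. The group $\G$ acts cocompactly on the space of pairs $(S,p)$ with $p\in S$. See \cite{LTW}, in particular Theorem 6.1 there, and \cite[Theorem A]{SST}.

\item[(M2)] For $p\in S$, the boundary $\Lambda$ of $S$ consists of the lines spanned by
\begin{equation}\label{eq:xi}
e+\cos\alpha(e)\,p+\sin\alpha(e)\,N ,
\end{equation}
where $e$ ranges over the unit circle of $T_pS$ and $\alpha$ is a $1$-Lipschitz function with $|\alpha|<\pi/2$ \cite{LTW,SST}.

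\item[(M3)] We have $|\lambda|<1$ everywhere, unless $S$ is the flat horospherical surface \cite{BS,LT}. In that case $|\lambda|=1$, the boundary is a light-like quadrilateral, and $|\alpha(e)|=\pi/4$ only when $e$ is a principal direction.

\item[(M4)] Let $X$ be a Riemann surface covered by the disc and $q$ a holomorphic quadratic differential on $X$. There is a unique complete metric $I=e^{2w}|dz|^2$ with $4w_{z\bar z}=e^{2w}-|q|^2e^{-2w}$ \cite{Wan,WA,LM}. Equivalently, up to $\G$ there is a unique complete, conformal, equivariant maximal embedding of $\tilde X$ with second fundamental form $\Re q$.

\item[(M5)] If $S$ is not horospherical, the components $G_l,G_r:S\to\h^2$ of its Gauss map are equivariant, orientation preserving diffeomorphisms onto open sets. The map $G_r\circ G_l^{-1}$ is minimal Lagrangian and its graph is conformal to $S$. See \cite{KS,BS} and \cite[Section 6]{Treg}.
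\end{enumerate}

The point $(G_l(p),G_r(p))$ is the fixed point of the compact subgroup of $\G$ that preserves $T_pS$. Hence, if $\theta$ is the angle of $e$ in \eqref{eq:xi}, the functions $\theta\pm\alpha$ are the visual angles on the two factors $\RP^1$, seen from $G_l(p)$ and $G_r(p)$. We orient $S$ so that these angles are positively oriented.

\subsection{GHM anti-de Sitter structures}
The Fricke space $\mathcal F(\Sigma)$ consists of the marked complete hyperbolic structures on $\Sigma$. Each end is a cusp or a funnel. Convergence in $\mathcal F(\Sigma)$ means convergence of holonomies, or equivalently smooth convergence on compact sets of representative metrics.

As in \cite[Section 5]{Treg}, $\GH(\Sigma)$ is the space of conjugacy classes of pairs $(\rho,\Lambda)$, where $\rho=(\rho_l,\rho_r)$ is the holonomy of a pair $h_l,h_r\in\mathcal F(\Sigma)$ and $\Lambda$ is a $\rho$-invariant meridian. It carries the algebraic topology on $\rho$ and the Hausdorff topology on $\Lambda$. The associated GHM manifold is the quotient by $\rho$ of the domain of dependence of $\Lambda$ \cite{Barbot,BKS}. The next two lemmas are known in substance. We include proofs to fix the coordinates.

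Let $\MM$ be the space of periodic monotone curves. It is a complete metric space for the uniform distance. Let $\gamma_j\in\pi_1(\Sigma)$ be a simple loop around the $j$-th puncture, and fix a non-trivial, non-peripheral $\delta\in\pi_1(\Sigma)$.

\begin{lemma}\label{lm:decor}
The space $\GH(\Sigma)$ is in bijection with the set of tuples $(h_l,h_r,\epsilon_1,\dots,\epsilon_k)$, where $h_l,h_r\in\mathcal F(\Sigma)$, $\epsilon_j\in\{\pm1\}\cup\MM$ if the $j$-th end is a funnel for both, and $\epsilon_j=0$ otherwise.
\end{lemma}

\begin{proof}
Let $c_l,c_r$ be the monotone maps of $\RP^1$ that semi-conjugate $\rho_l,\rho_r$ to the holonomy of a fixed finite-area structure. The rectangles $c_l^{-1}(z)\times c_r^{-1}(z)$, $z\in\RP^1$, form a cyclic chain. They are points unless $z$ is fixed by a conjugate of some $\gamma_j$.

An invariant meridian contains the pair of attracting fixed points of every non-peripheral element, because it is not contained in the two light-like lines through the repelling pair. These pairs lie over a dense set of $z$. By monotonicity, the meridian lies in the chain and crosses each rectangle from its lower left corner to its upper right corner. Conversely, an equivariant choice of such monotone arcs gives a meridian.

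So we must choose one $\gamma_j$-invariant arc for each $j$. If the end is a cusp for $h_l$ or $h_r$, the rectangle is a point or a segment and there is no choice. Otherwise take the affine coordinates in which the rectangle is $[0,\infty]^2$ and the attracting pair of $\delta$ is $(-1,-1)$. One of $\rho(\gamma_j)^{\pm1}$ is then
\begin{equation}\label{eq:g}
g(x,y)=(e^{\ell_l}x,e^{\ell_r}y),\qquad\ell_l,\ell_r>0 .
\end{equation}
An invariant arc that touches a side of the rectangle away from $(0,0)$ and $(\infty,\infty)$ contains that side. It is then one of the two saw-teeth, which we label $\pm1$ as in \cite{Treg}. Any other invariant arc is, apart from its endpoints, the image of a unique $\Gamma\in\MM$ under $(x,y)\mapsto(e^{\ell_lx},e^{\ell_ry})$.
\end{proof}

For fixed $h_l,h_r$, the meridian depends continuously on $\epsilon_j\in\MM$, because only finitely many rectangles exceed a given diameter.

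\begin{lemma}\label{lm:formal}
Let $S$ be the complete maximal surface bounded by $\Lambda$. Taking the embedding data of $S/\rho$ is a bijection from $\GH(\Sigma)$ to the set of pairs $(X,q)$, where $X$ is a marked Riemann surface homeomorphic to $\Sigma$, of any conformal type, and $q$ is a holomorphic quadratic differential on $X$.
\end{lemma}

\begin{proof}
Given $(\rho,\Lambda)$, the surface $S$ is invariant by (M1). It is not horospherical, since $\rho_l$ is non-elementary. By (M5) the action on $S$ is free and proper, and $S/\rho$ embeds in $(\Sigma,h_l)$ by an orientation preserving homotopy equivalence. Such an embedding is homotopic to a homeomorphism, which gives the marking.

Conversely, $(X,q)$ gives $S$ and $\rho$ by (M4), and $S$ is not flat. By (M5), $\rho_l$ acts freely and properly on an open subset of $\h^2$, so it is discrete and faithful. Moreover $X$ embeds in $\h^2/\rho_l$ by a homotopy equivalence. Hence $\rho_l$ defines a point of $\mathcal F(\Sigma)$, and so does $\rho_r$. The two constructions are inverse to each other by the uniqueness in (M1) and (M4).
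\end{proof}

\subsection{Capacity}\label{sec:cap}
Let $A$ be a Riemann surface homeomorphic to $S^1\times[0,1)$. The infimum of the Dirichlet integrals of the compactly supported Lipschitz functions equal to $1$ on $\partial A$ is the reciprocal of the modulus of $A$. It vanishes exactly when $A$ is a punctured disc. In that case the functions can be taken equal to $1$ on any given compact set. By the measurable Riemann mapping theorem, this also applies to measurable metrics that are locally comparable to smooth ones.

We also use three standard facts \cite{AH}. A subset of $\R$ is polar if and only if it has zero capacity for the Sobolev space $H^1(\R^2)$. A compactly supported positive measure has finite logarithmic energy if and only if it is a bounded functional on $H^1(\R^2)$. If $K$ is compact and polar, there are smooth functions $\R^2\to[0,1]$, equal to $1$ near $K$ and supported in any given neighbourhood of $K$, with arbitrarily small Dirichlet integral.

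\section{Finding a model for the maximal surface}\label{sec:model}

\subsection{The surface of chords}
Let $\CC$ be a monotone curve that is not a light-like line. The set $P(\CC)$ is open, non-empty, and stable under decreasing $\sigma$ and increasing $\tau$. Hence it is contractible. We call $D$ the \emph{depth}. We often identify a chord with its pair of endpoints $(\xi,\eta)$, or with the arc between them. We have
\begin{equation}\label{eq:forms}
D_\sigma\,d\sigma=\frac{dx(\sigma)}{\Delta x}+\frac{dy(\sigma)}{\Delta y},\qquad -D_\tau\,d\tau=\frac{dx(\tau)}{\Delta x}+\frac{dy(\tau)}{\Delta y}.
\end{equation}
So $g_\CC$ does not depend on the parameterisation, and it is invariant under increasing affine changes of $x$ and of $y$. More generally:
\begin{enumerate}
\item[$(*)$] if the derivatives of two increasing, locally bi-Lipschitz maps $\phi_1,\phi_2$ vary by a factor at most $\kappa$ near the respective projections of a chord, then $\phi_1\times\phi_2$ changes lengths near that chord by a factor at most $\kappa$.
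\end{enumerate}
The integral defining $\capa(\Gamma)$ is the Dirichlet integral of $g_\Gamma$.

Given a chord $c$, normalise $x$ and $y$ affinely so that its endpoints are $(0,0)$ and $(1,1)$, and parameterise by the new $x+y$. The \emph{chart at $c$} is the square
\[
U(c)=\{|\sigma|<1/4,\ |\tau-2|<1/4\}.
\]
On it $\Delta x,\Delta y\in[1/2,3/2]$, so $D_\sigma,|D_\tau|\in[2/3,2]$. Thus $g_\CC$ is uniformly comparable to the Euclidean metric in every chart. A homeomorphism $\Phi:S\to P(\CC)$ is called \emph{$L$-bi-Lipschitz} if it is so near each $p\in S$, when read in the chart at $\Phi(p)$. It then changes lengths, areas and Dirichlet integrals by bounded factors.

\subsection{Visual angles}
Let $S$ be a complete maximal surface with boundary $\Lambda$. If $p\in S$ and $\xi$ is a null line not orthogonal to $p$, then $\xi$ is spanned by a unique vector $e+\cos\alpha\,p+\sin\alpha\,N$ with $e\in T_pS$ a unit vector and $|\alpha|<\pi/2$. Both $e$ and $\alpha$ are smooth functions of $(p,\xi)$.

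\begin{lemma}\label{lm:deriv}
For fixed $\xi$ and every $V\in T_pS$,
\[
\langle\nabla_Ve,Je\rangle=-\langle(\cos\alpha+\sin\alpha\,B)Je,V\rangle,\qquad d\alpha(V)=\langle(\sin\alpha-\cos\alpha\,B)e,V\rangle .
\]
\end{lemma}

\begin{proof}
The derivative of $e+\cos\alpha\,p+\sin\alpha\,N$ along $V$ is
\[
(\nabla_Ve+\cos\alpha\,V+\sin\alpha\,BV)+\big(\langle V,e\rangle-\sin\alpha\,d\alpha(V)\big)p+\big(\langle BV,e\rangle+\cos\alpha\,d\alpha(V)\big)N .
\]
It lies in $\xi$, so it is orthogonal to $Je$ and to $-\sin\alpha\,p+\cos\alpha\,N$.
\end{proof}

The next lemma is the gradient bound for horofunctions of Labourie and Toulisse \cite{LT}.

\begin{lemma}\label{lm:alpha}
If $\xi\in\Lambda$, then $|\alpha|\le\pi/4$.
\end{lemma}

\begin{proof}
By (M1) and (M2), $|\alpha|$ attains its maximum over all triples $(S,p,\xi)$ with $\xi\in\partial_\infty S$. At the maximum $d\alpha=0$, so $\tan\alpha$ is an eigenvalue of $B$. Now apply (M3).
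\end{proof}

The key point is that three boundary points seen at equal angles give coordinates on $S$, with a uniform Jacobian.

\begin{lemma}\label{lm:det}
Let $e_0,e_1,e_2\in T_pS$ be unit vectors, each obtained from the previous one by a rotation of $2\pi/3$. Put $\alpha_i=\alpha(e_i)$ and $w_i=(\cos\alpha_i+\sin\alpha_i\,B)Je_i$. Then $\det(w_1-w_0,w_2-w_0)$ is bounded below by a universal positive constant.
\end{lemma}

\begin{proof}
By (M1) it suffices to prove that the determinant is positive. Take an oriented orthonormal basis in which $B=\mathrm{diag}(\lambda,-\lambda)$, with $\lambda$ of either sign. We may rotate this basis by $\pi/2$ and relabel the $e_i$ cyclically. So we may assume that $Je_0$ has angle in $[0,\pi/6)$. Then
\[
Je_0=(P_0,Q_0),\qquad Je_1=(-P_1,Q_1),\qquad Je_2=(-P_2,-Q_2),
\]
with $P_0,P_1,Q_1,Q_2\ge1/2$ and $0\le Q_0,P_2\le1/2$. We have $w_i=\mathrm{diag}(a_i,b_i)Je_i$, where $a_i=\cos\alpha_i+\lambda\sin\alpha_i$ and $b_i=\cos\alpha_i-\lambda\sin\alpha_i$. By (M3) and Lemma \ref{lm:alpha},
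\[
0\le a_i,b_i\le\sqrt2,\qquad a_i+b_i\ge\sqrt2 .
\]
The determinant equals
\[
\big(a_0b_1P_0Q_1+a_1b_2P_1Q_2+a_0b_2P_0Q_2\big)+\big(a_1b_0P_1Q_0+a_2b_1P_2Q_1-a_2b_0P_2Q_0\big).
\]
The second bracket is at least $P_2Q_0(a_1b_0+a_2b_1-a_2b_0)$. This is non-negative, because
\[
a_1b_0+a_2b_1\ge\sqrt2\min(a_2,b_0)\ge a_2b_0 .
\]
So the determinant is at least $(a_0b_1+a_1b_2+a_0b_2)/4$.

Finally, $a_ib_i=0$ forces $|\lambda|=1$ and $|\alpha_i|=\pi/4$. By (M3), $e_i$ is then a principal direction of the horospherical surface. This can happen for at most one index $i$. The product that does not involve this index is positive.
\end{proof}

\subsection{The bi-Lipschitz model}
We now prove Theorem A, with one addition. The points $x(\sigma)+i\Delta x$ below recall the Beurling--Ahlfors extension \cite{BA} and the barycentres of triples in \cite{LT}.

\begin{teo}\label{teo:model}
Suppose that $\xi_0=(\infty,\infty)\in\Lambda$. Then $\CC=\Lambda\cap\R^2$ is a monotone curve, and there is an $L$-bi-Lipschitz homeomorphism $\Phi:S\to P(\CC)$, with $L$ universal. It commutes with every element of $\G$ that preserves $\Lambda$ and fixes $\xi_0$. If $\Phi(p)=(\sigma,\tau)$, then $G_l(p)$ and $G_r(p)$ are at uniformly bounded hyperbolic distance from $x(\sigma)+i\Delta x$ and $y(\sigma)+i\Delta y$, respectively.
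\end{teo}

\begin{proof}
Cut open at $\xi_0$, the meridian is a monotone path from $(-\infty,-\infty)$ to $(\infty,\infty)$ in $[-\infty,\infty]^2$. Since it is not a union of two light-like circles, $\CC$ is a non-empty open subarc and is not a light-like line. The sum $x+y$ tends to $\mp\infty$ at its two ends. So $\CC$ is a monotone curve.

Let $H(p,\xi)$ be the angle from $e(p,\xi_0)$ to $e(p,\xi)$. By (M2), for $i=1,2$ there is a unique $\xi_i(p)\in\Lambda$ with $H(p,\xi_i(p))=2\pi i/3$, and it depends continuously on $p$. Define
\[
\Phi(p)=(\xi_1(p),\xi_2(p)).
\]
By Lemma \ref{lm:alpha}, both visual angles $\theta\pm\alpha$ increase by at least $2\pi/3-\pi/2=\pi/6$ from each of $\xi_0,\xi_1(p),\xi_2(p)$ to the next, cyclically. Hence $\Phi(p)$ is a chord, and the assertion on $G_l,G_r$ follows. Equivariance is clear.

Fix $p_0\in S$, put $t=H(p_0,\cdot)$, and let $w_0,w_1,w_2$ be as in Lemma \ref{lm:det}, with $e_0=e(p_0,\xi_0)$. Use normal coordinates at $p_0$. Since $H$ is smooth and $H(p,\xi_i(p))$ is constant, Lemma \ref{lm:deriv} gives, as $p,p'\to p_0$,
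\[
t(\xi_i(p))-t(\xi_i(p'))=\langle w_i-w_0,p-p'\rangle+o\big(|p-p'|+\mathrm{dist}(\xi_i(p),\xi_i(p'))\big).
\]
By (M2), $\Lambda$ is a Lipschitz graph over $t$, so the error is $o(|p-p'|)$. Since $|w_i|\le\sqrt2$, Lemma \ref{lm:det} shows that $(t\circ\xi_1,t\circ\xi_2)$ is bi-Lipschitz near $p_0$, with a universal constant.

Let $x,y$ be the normalised coordinates of the chart at $\Phi(p_0)$. They are obtained from the angles $\theta\pm\alpha$ at $p_0$ by projective maps that send $\pi/6$-separated triples to $\infty,0,1$. Such maps form a compact family, so their derivatives near $\xi_1(p_0)$ and $\xi_2(p_0)$ lie between two universal positive constants. Both angles are non-decreasing along $\Lambda$, and their sum is $2t$ up to a constant. Therefore $x+y$ is a uniformly bi-Lipschitz function of $t$ along $\Lambda$ near these two points. This proves that $\Phi$ is $L$-bi-Lipschitz near $p_0$, with $L$ universal.

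In particular $\Phi$ is a local homeomorphism. A segment in $P(\CC)$ has finite length in the charts, so its partial lifts have finite length. Since $S$ is complete, the whole segment lifts, from any point over its origin. Hence $\Phi$ is a covering map. As $P(\CC)$ is simply connected, $\Phi$ is a homeomorphism.
\end{proof}

\section{Description of the ends}\label{sec:ends}

Let $(\rho,\Lambda)\in\GH(\Sigma)$, let $X=S/\rho$, and let $m_j\in(0,\infty]$ be the modulus of the annulus $A_j=S/\langle\rho(\gamma_j)\rangle$. The $j$-th end of $X$ is a puncture exactly when $\gamma_j$ is parabolic for the uniformisation of $X$, that is, when $m_j=\infty$. One end of $A_j$ projects isometrically onto the $j$-th end of $X$. We call it the \emph{peripheral} end. The following proposition contains Theorem B.

\begin{prop}\label{prop:ends}
\leavevmode
\begin{enumerate}[a)]
\item If $\epsilon_j\in\{0,\pm1\}$, then $m_j=\infty$.
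\item If $\epsilon_j=\Gamma\in\MM$, then $E(\Gamma)$ is bi-Lipschitz to a neighbourhood of the peripheral end of $A_j$. In particular $m_j=\infty$ if and only if $\Gamma$ is recurrent. Moreover $1/m_j\le C\capa(\Gamma)$, with $C$ depending only on $\ell_l$ and $\ell_r$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we place a corner of the rectangle of $\gamma_j$ at $(\infty,\infty)$. Then $g=\rho(\gamma_j)^{\pm1}$ is affine, and Theorem \ref{teo:model} identifies $A_j$ with $P(\CC)/\langle g\rangle$.

a) We first find chords $c_n=(\xi,g^n\eta)$ that leave every compact set of the quotient and for which $D(c_{n+1})-D(c_n)$ is bounded.

Suppose that $\epsilon_j=0$, say with $\rho_l(\gamma_j)$ parabolic. We can choose coordinates in which either $g(x,y)=(x+1,y+1)$, or $g(x,y)=(x+1,e^\ell y)$ with $\ell>0$ and $\CC\subset\{y>0\}$. Take any $\xi=\eta\in\CC$. The $g$-invariant function $\Delta x$ equals $n$ on $c_n$, so the $c_n$ diverge.

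Suppose that $\epsilon_j=\pm1$, and use the coordinates of \eqref{eq:g}. Up to exchanging the factors, $\CC$ contains the positive $x$-axis. Take $\xi=(-1,-1)$ and $\eta=(1,0)$. The $g$-invariant function $\ell_r\log\Delta x-\ell_l\log\Delta y$ tends to infinity on $c_n$. In both cases $\Delta x$ and $\Delta y$ change by bounded factors from $c_n$ to $c_{n+1}$.

Join $c_n$ to $c_{n+1}$ by moving the second endpoint, and then $c_{n+1}$ to $gc_n$ by moving the first. By \eqref{eq:metric}, the length of each move is the absolute change of $D$. Since $D\circ g-D$ is constant, we obtain essential loops of bounded length that diverge in $A_j$. Passing to a subsequence, their $1$-neighbourhoods are disjoint. These have bounded area, because the curvature is at least $-1$. A path joining the two ends of $A_j$ has length at least $n$ in the first $n$ neighbourhoods, whose total area is at most $Cn$. So the extremal length $m_j$ of these paths is at least $n/C$ for every $n$.

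b) Use the coordinates of \eqref{eq:g}. The curve $\CC$ consists of the origin, an arc in the open positive quadrant and an arc in the open negative quadrant. The chords that contain the origin form a compact set modulo $g$. It separates the positive chords from the negative ones, and these give the two ends of $A_j$.

Fix $p\in S$. Since $G_l(\rho(\delta)^np)\to-1$, Theorem \ref{teo:model} shows that the chords $\Phi(\rho(\delta)^np)$ have $x(\sigma)\to-1$ and $\Delta x\to0$. They diverge in the negative end, and they all project to one point of $X$. Hence the peripheral end is the positive one.

The positive chords $(\xi,\eta)$ with $\eta$ beyond $g\xi$ form a relatively compact set modulo $g$. The remaining positive chords, modulo $g$, are the image of $E(\Gamma)$ under $(x,y)\mapsto(e^{\ell_lx},e^{\ell_ry})$. By $(*)$, this map changes lengths by a factor at most $e^{\max(\ell_l,\ell_r)}$. The conclusions now follow from Section \ref{sec:cap}.
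\end{proof}

\begin{lemma}\label{lm:conv}
Let $(\rho_n,\Lambda_n)\to(\rho,\Lambda)$ in $\GH(\Sigma)$. There are diffeomorphisms $f_n:X\to X_n$, compatible with the markings, such that the pull-backs of the two fundamental forms converge smoothly on compact sets. In particular $m_j$ is lower semicontinuous on $\GH(\Sigma)$.
\end{lemma}

\begin{proof}
By (M1) we have $S_n\to S$, so the Gauss maps $G_{l,n}$ converge to $G_l$. Convergence in $\mathcal F(\Sigma)$ gives $(\rho_l,\rho_{l,n})$-equivariant diffeomorphisms $u_n$ of $\h^2$ that converge to the identity. By (M5), for large $n$ the map $G_{l,n}^{-1}\circ u_n\circ G_l$ embeds any given compact core of $X$ in $X_n$, with the required convergence. The complement of its image consists of annuli, so it extends to a diffeomorphism. A diagonal argument gives $f_n$.

The lifts of $f_n$ to $A_j$ have dilatation tending to $1$ on compact sets. Since $m_j$ is the supremum of the moduli of the compact essential subannuli of $A_j$, the last assertion follows.
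\end{proof}

\section{Description of the recurrent curves}\label{sec:rec}

The three propositions of this section prove the three parts of Theorem C.

\subsection{A necessary condition}
We average over a family of paths, as one does for random walks on trees \cite{Lyons}.

\begin{prop}\label{prop:log}
A recurrent curve is log-singular.
\end{prop}

\begin{proof}
We first show that a recurrent $\Gamma$ carries no compactly supported probability measure $\mu$ whose two projections have finite logarithmic energy. Such a $\mu$ gives no mass to light-like segments. Take a short arc of positive mass, restrict $\mu$ to its first half by mass, and normalise. We may then assume that $\mu$ is supported in $[a,b]$, and that $(b,\tau_0)$ is a chord for some $\tau_0<a+1/10$.

For $\sigma\in[a,b]$ and $n\ge0$, let $c_n(\sigma)$ be the chord that starts at $\sigma$ and has depth $D(b,\tau_0)+n/10$. Put
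\[
T(\sigma)=\bigcup_nU(c_n(\sigma)).
\]
The union of all the sets $T(\sigma)$ embeds in $E(\Gamma)$. In the chart at $c_n(\sigma)$, the chord $c_{n+1}(\sigma)$ is within $1/10$ of the centre. So consecutive charts overlap in a set of definite area. Since $D$ varies by a bounded amount on a chart, each point of $T(\sigma)$ lies in a bounded number of these charts.

Let $F$ be Lipschitz, compactly supported, and equal to $1$ on the relatively compact set $\bigcup_\sigma U(c_0(\sigma))$. Its averages on the $U(c_n(\sigma))$ go from $1$ to $0$. The Poincar\'e inequality gives $1\le C\int_{T(\sigma)}|\nabla F|$. Integrating in $\mu$ and applying the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
1\le C\int|\nabla F|^2\cdot\iint\mathrm{Area}\big(T(\sigma)\cap T(\sigma')\big)\,d\mu(\sigma)\,d\mu(\sigma').
\end{equation}
If $c\in T(\sigma)$, the first endpoint of $c$ is within $\Delta x(c)/2$ of $x(\sigma)$ horizontally, and within $\Delta y(c)/2$ of $y(\sigma)$ vertically. So on $T(\sigma)\cap T(\sigma')$ we have
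\[
D\le\kappa(\sigma,\sigma'):=-\log|x(\sigma)-x(\sigma')|-\log|y(\sigma)-y(\sigma')| .
\]
This intersection therefore has area at most $C(1+\kappa(\sigma,\sigma'))$, and the double integral in \eqref{eq:CS} is finite. Thus $\int|\nabla F|^2$ is bounded below, which contradicts recurrence.

Now let $\Gamma'$ be one closed period of $\Gamma$, and fix $n$. Consider the convex set of functions $f_1(x)+f_2(y)$ on $\Gamma'$, where the $f_i$ are restrictions to $\R$ of functions in $C_c^\infty(\R^2)$ with $H^1$-norm at most $2^{-n}$. Suppose that it misses the open convex set $\{\phi\in C(\Gamma'):\phi>1\}$. The Hahn--Banach theorem then gives a probability measure $\mu$ on $\Gamma'$ with $\int(f_1+f_2)\,d\mu\le1$ for all such $f_i$. Both projections of $\mu$ are bounded on $H^1(\R^2)$, so they have finite energy, which we have excluded.

Hence there are $f_{1,n},f_{2,n}$ of norm at most $2^{-n}$ with $f_{1,n}(x)+f_{2,n}(y)>1$ on $\Gamma'$. The sets $\{f_{i,n}>1/2\}$ have summable Sobolev capacities, so $E_i=\limsup_n\{f_{i,n}>1/2\}$ is polar. Finally $\Gamma'\subset(E_1\times\R)\cup(\R\times E_2)$, and integer translates cover $\Gamma$.
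\end{proof}

\begin{remark}
By Theorem A, the same proof shows that the boundary of a complete maximal surface conformal to $\mathbb C$ is log-singular.
\end{remark}

\subsection{The regular staircase}
Let $\Gamma_0$ be the staircase with corners $(n,n)$ and $(n+1,n)$, $n\in\Z$. Its corners are the integer values of $\sigma$. Let $\tilde E$ be the set of its chords with $\tau\le\sigma+2$.

\begin{lemma}\label{lm:stair}
There is a locally Lipschitz map $Z:\tilde E\to\{\Im z\ge0\}$ such that:
\begin{enumerate}[a)]
\item $\Im Z=\log(1+D)$, and $\Re Z-\sigma/2$ is periodic, bounded, and zero on $\partial\tilde E$;
\item $\Re Z=j/2+1/4$ on the chords with $D\ge1$ that contain the edge $[j,j+1]$;
\item for every Lipschitz function $u$ on the half-plane and every measurable $W\subset\tilde E$,
\[
\int_W|\nabla(u\circ Z)|^2\le C\sum_Q\mathrm{Lip}(u|_Q)^2,
\]
where $Q$ ranges over the unit lattice squares of the half-plane that meet $Z(W)$.
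\end{enumerate}
\end{lemma}

\begin{proof}
There are two kinds of chords. The chords $(j-a,j+b)$ with $0<a,b\le1$ have depth $-\log(ab)$ and metric $(da/a)^2+(db/b)^2$. They form a flat quadrant. The chords $(j-a,j+1+b)$ with $a,b\ge0$ and $0<a+b\le1$ have depth $-\log(a+b)$ and metric $(da^2+db^2)/(a+b)^2$. They form a half-strip.

Where $D\ge1$, put
\[
\Re Z=\frac j2+\frac{\log(b/a)}{4D}\quad\text{on the quadrant},\qquad\Re Z=\frac j2+\frac14\quad\text{on the half-strip}.
\]
These formulas agree on the common edges. Extend $\Re Z-\sigma/2$ to $\{D\le1\}$, which is compact modulo the period, as a periodic Lipschitz function vanishing on $\partial\tilde E=\{D=0\}$. This gives a) and b).

We have $|\nabla Z|\le C/(1+D)$, and $\{d\le D\le d+1\}$ has area at most $C(1+d)$ per period. The set $Z^{-1}(Q)$ meets a bounded number of periods, and $1+D$ varies on it by a factor at most $e$. So $\int_{Z^{-1}(Q)}|\nabla Z|^2\le C$, which gives c).
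\end{proof}

\subsection{Sharpness}
For a closed $\Z$-invariant set $K\subset\R$, let $\MM_K\subset\MM$ be the closed set of curves that contain $\{(x,x):x\in K\}$. Approximation by polygons as a source of parabolic surfaces appears in the work of Collin and Rosenberg \cite{CR}. The change of variable in Step 1 comes from the classical proof of the Bohr--P\'al theorem \cite[Chapter VII]{Zyg}.

\begin{prop}\label{prop:sharp}
If $K$ is polar, the recurrent curves form a dense $G_\delta$ in $\MM_K$. Otherwise $\MM_K$ contains no recurrent curve.
\end{prop}

\begin{proof}
The second assertion follows from Proposition \ref{prop:log}. Let $K$ be polar. Fix $h_l,h_r$ with funnels at the first end, fix $\epsilon_2,\dots,\epsilon_k$, and view $m_1$ as a function of $\epsilon_1\in\MM_K$. By Lemma \ref{lm:conv} the sets $\{m_1>R\}$ are open. By Proposition \ref{prop:ends} their intersection is the set of recurrent curves, and each contains all curves of small enough capacity. By Baire's theorem, it suffices to approximate any $\Gamma\in\MM_K$ by curves in $\MM_K$ of arbitrarily small capacity.

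Averaging the parameterisation of $\Gamma$ with that of the diagonal, we approximate $\Gamma$ by the graph of a bi-Lipschitz map $\psi$ that fixes $K$. The map $\mathrm{id}\times\psi$ preserves $\MM_K$ and, by $(*)$, changes capacities by a bounded factor. So we may assume that $\Gamma$ is the diagonal, and then that $K\supset\Z$.

Fix $\varepsilon>0$. There is a smooth $\Z$-periodic function $v:\R\times[0,1]\to[-1,1]$, equal to $-1$ near $K\times\{0\}$ and to $1$ on $\R\times[1/2,1]$, with Dirichlet integral less than $\varepsilon$ per period. Write $v^+=\max(v,0)$.

\smallskip\emph{Step 1: a change of variable.}
Choose a periodic family of disjoint closed intervals, finitely many per period, that avoid $K$ and whose interiors cover $\{v(\cdot,0)\ge0\}$. For each such interval $[a,b]$, consider the Jordan domain
\[
\Omega=\{(\varepsilon x,Y):a<x<b,\ -2<Y<v(x,0)\}.
\]
Map the half-strip $(a,b)\times(0,\infty)$ anticonformally onto $\Omega$, sending $a$ and $b$ to the upper left and upper right corners, and $\infty$ to the bottom side. Regard $Y$ as a function on the half-strip. Its Dirichlet integral is the area of $\Omega$, which is at most $3\varepsilon(b-a)$. It is negative near the vertical sides and near $\infty$. By the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom}, $Y$ is smooth up to the open base, and $Y(\nu(x))=v(x,0)$ for an increasing diffeomorphism $\nu$ of $(a,b)$.

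Modify $\nu$ near $a$ and $b$, where $v<0$, so that it extends by the identity to a diffeomorphism of $\R$ commuting with integer translations. Let $u=\max(Y,0)$ on the half-strips and $u=0$ on the rest of the upper half-plane. Then $\nu$ fixes $K$, and
\begin{equation}\label{eq:match}
u(\nu(x))=v^+(x,0)\qquad(x\in\R).
\end{equation}
The function $u$ is Lipschitz, has compact support modulo $\Z$, and vanishes above a neighbourhood of $K$.

\smallskip\emph{Step 2: the curves and the test functions.}
In the staircase $\Gamma_0/n$, replace the step in the square $[j/n,(j+1)/n]^2$ by the diagonal of that square whenever $[j/n,(j+1)/n]$ meets $K$. Call the result $\Gamma_n'$, and let $\Gamma_n=(\nu^{-1}\times\nu^{-1})\Gamma_n'$. Then $\Gamma_n\in\MM_K$, and $\Gamma_n$ tends to the diagonal. We label chords of $\Gamma_n$ by the parameters $(\sigma,\tau)$ of $\Gamma'_n$.

On the \emph{long} chords, where $2/n\le\tau-\sigma\le2$, put
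\[
F=v^+(s,t-s),\qquad s=\nu^{-1}(\sigma/2),\quad t=\nu^{-1}(\tau/2-1/n).
\]
On the \emph{short} chords, where $\tau-\sigma\le2/n$, put $F=0$ if the chord meets a replaced step, and $F=u(Z(n\sigma,n\tau)/n)$ otherwise. For large $n$, Lemma \ref{lm:stair} a) shows that the last formula vanishes near the replaced steps. By \eqref{eq:match}, the definitions agree when $\tau-\sigma=2/n$. So for large $n$, $F$ is Lipschitz and compactly supported on $E(\Gamma_n)$, and equals $1$ on the boundary.

\smallskip\emph{Step 3: the energy.}
Take $n$ so large that $(\nu^{-1})'$ varies by a factor at most $2$ on intervals of length $4/n$. All constants below are then universal.

The two projections of a long chord of $\Gamma_n'$ have length at least $1/(2n)$, and their corresponding endpoints differ by at most $1/n$. Hence $\Delta x$ and $\Delta y$ are comparable on the long chords of $\Gamma_n$. At the two endpoints, $dx+dy$ is comparable to $ds$ and to $dt$, respectively. By \eqref{eq:forms}, the metric is comparable to $(ds^2+dt^2)/(\Delta x)^2$. So the long chords contribute at most $C\int|\nabla v|^2\le C\varepsilon$.

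On short chords, $\nu^{-1}\times\nu^{-1}$ changes lengths by a factor at most $2$. By Lemma \ref{lm:stair} c), these chords contribute at most
\[
C\sum_Qn^{-2}\sup_{Q/n}|\nabla Y|^2,
\]
summed over the squares $Q/n$ that meet one period of the support of $u$. The upper limit of this Riemann sum is at most $C\int|\nabla Y|^2\le C\varepsilon$. Thus $\limsup_n\capa(\Gamma_n)\le C\varepsilon$, as required.
\end{proof}

\subsection{Two staircases}
Let $\BB$ be the staircase from $(0,0)$ to $(1,1)$ with corners $(2^{-n},2^{-n})$ and $(2^{-n},2^{-n-1})$, $n\ge0$. Its last edge is vertical. Let
\[
\Gamma^{(1)}=\bigcup_{n\in\Z}\big(\BB+(n,n)\big).
\]
Let $\Gamma^{(2)}$ be the curve one period of which consists of $\BB$, the image of $\BB$ under the half-turn about $(1,1)$, and the vertical segment from $(2,2)$ to $(2,3)$. Rescaling the axes makes $\Gamma^{(2)}$ periodic without changing the metric \eqref{eq:metric}, so we keep the original scale.

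Both curves are log-singular. Every point of $\Gamma^{(1)}$ has a neighbourhood that is a translate of an arc of $\Gamma^{(2)}$. The mechanism behind the next result, a strip whose sides are glued with a large shift, is classical in the type problem \cite{Volk,GM}.

\begin{prop}\label{prop:examples}
The curve $\Gamma^{(2)}$ is recurrent, and $\Gamma^{(1)}$ is not.
\end{prop}

\begin{proof}
Define $f(s)=s$ for $s\le1$, and recursively $f(s)=1+f(\log s)$ for $s\ge1$. Then $f$ is increasing, unbounded and $1$-Lipschitz, and $f'(s)\le1/(s\log s)$ for $s\ge e$. For a chord, put $T=1-\log(2\Delta x)$.

\smallskip\emph{Chords inside a block.}
We construct a function $s$ on the chords of $\hat\BB=\bigcup_n2^n\BB$ with $s(2c)=s(c)-\log2$. Let $\phi$ be the piecewise affine map with $\phi(2^n)=n$. By $(*)$, $\phi\times\phi$ is a bi-Lipschitz map from the set of chords $(\xi,\eta)$ with $\eta$ not beyond $2\xi$ onto $\tilde E$. On these chords put
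\[
s=\Im Z-(\log2)(\Re Z+1/4).
\]
On the chords that start at the origin put $s=T$. The chords with $\eta$ at or beyond $2\xi$ form a compact annulus modulo $c\mapsto2c$. We have defined $s$ on its two boundary components, and we extend it to a locally Lipschitz function with the required equivariance.

A chord that ends at $(1,1)$ and has small $\Delta x$ is sent to a chord of depth $T-1$ that contains the edge $[-1,0]$. By Lemma \ref{lm:stair}, for small $\Delta x$,
\begin{equation}\label{eq:sides}
f(s)=\begin{cases}f(T)&\text{on chords starting at }(0,0),\\ f(\log T)=f(T)-1&\text{on chords ending at }(1,1).\end{cases}
\end{equation}

Now restrict to chords of $\BB$. Those of the first kind are sent by $Z$ into a quarter-plane $\{\Re z\le C\}$, and satisfy $s\ge|Z|/C-C$. By Lemma \ref{lm:stair} c), the energy of $f(s)$ on them is at most
\[
C+C\sum_{n\ge3}\frac{n}{(n\log n)^2}<\infty .
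\]
The others lie in the images of a fixed compact set under $c\mapsto2^{-n}c$, $n\ge0$. On the $n$-th image, $s\ge n\log2-C$ and $|\nabla s|\le C$. So they also contribute finite energy. The same bounds show that $s\to\infty$ as $D\to\infty$ among the chords of $\BB$.

\smallskip\emph{Chords through a junction.}
Call the endpoints of the copies of $\BB$ \emph{junctions}. A chord of $\Gamma^{(1)}$ or $\Gamma^{(2)}$ either lies in a copy of $\BB$ or contains a junction. In the second case $\Delta y\ge\Delta x/2$. So, for chords of at most one period through a junction, $D\to\infty$ if and only if $T\to\infty$.

By \eqref{eq:forms}, the chords through a given point with $\Delta x\in[a,2a]$ and $\Delta y\in[b,2b]$ have area at most $16$. Hence those through a given junction with $n\le T\le n+1$ have area $O(n)$. Since $|\nabla T|\le\sqrt2$, the energy of $f(T)$ on the chords through a junction is again bounded by $C+C\sum n/(n\log n)^2$.

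\smallskip\emph{Conclusion.}
We work on chords of large depth. For $\Gamma^{(2)}$, put $F=f(s)$ on the chords of each copy of $\BB$, including the rotated copies. Put $F=f(T)-1$ on the chords through the centre of a half-turn, and $F=f(T)$ on those that meet an added vertical segment. By \eqref{eq:sides}, $F$ is a locally Lipschitz function near the end of $E(\Gamma^{(2)})$. It has finite energy and tends to infinity. Extend it so that it vanishes on the boundary. The functions $\max(1-F/n,0)$ show that $\capa(\Gamma^{(2)})=0$.

For $\Gamma^{(1)}$, put $\Theta=f(s)-n$ on the chords of $\BB+(n,n)$, and $\Theta=f(T)-n$ on the chords through $(n,n)$. By \eqref{eq:sides}, $\Theta$ is locally Lipschitz. So $d\Theta$ is a square-integrable closed form near the end of $E(\Gamma^{(1)})$, with period $-1$. A punctured disc carries no such form: by the Cauchy--Schwarz inequality on circles, its energy would be at least $\int_0dr/(2\pi r)=\infty$. Hence $\Gamma^{(1)}$ is not recurrent.
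\end{proof}

\section{Parameterising punctured anti-de Sitter structures}\label{sec:para}

A point of $\QQ(\Sigma)$ is an isotopy class of pairs $(h,q)$, where $h$ is a complete hyperbolic metric of finite area on $\Sigma$ and $q$ is holomorphic on $(\Sigma,h)$. A sequence converges if it has representatives that converge smoothly on compact subsets of $\Sigma$. Lemma \ref{lm:formal} gives an injective map
\[
\Psi:\QQ(\Sigma)\to\GH(\Sigma).
\]

\begin{prop}\label{prop:homeo}
The map $\Psi$ is a homeomorphism onto its image.
\end{prop}

\begin{proof}
Let $(h_n,q_n)\to(h,q)$, and let $I_n=e^{2w_n}h_n$ be the metrics given by (M4). They are complete with curvature at least $-1$, so $w_n\ge0$ by the Schwarz--Yau lemma. They satisfy
\[
\Delta_{h_n}w_n=e^{2w_n}-\|q_n\|_{h_n}^2e^{-2w_n}-1 .
\]
Hence $\Delta_{h_n}w_n\ge e^{2w_n}-C$ on each compact set, and the Keller--Osserman estimate bounds $w_n$ locally from above. By elliptic regularity, every subsequence has a further subsequence that converges smoothly on compact sets. Any limit metric solves the equation for $(h,q)$ and dominates $h$, so it is the unique complete solution. Therefore the normalised embeddings converge on compact sets, and so do their holonomies. By (M1) the surfaces subconverge to a complete maximal surface. It contains the limit embedding, so it equals it, and the meridians converge. Thus $\Psi$ is continuous.

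Conversely, suppose that $\Psi(h_n,q_n)\to\Psi(h,q)$. By Lemma \ref{lm:conv} we can choose representatives such that the conformal structures and the differentials converge smoothly on compact sets. It remains to show that $h_n\to h$. By the Schwarz lemma and the Harnack inequality, any subsequence of $h_n$ subconverges on compact sets to a limit $h_\infty\le h$, which is either zero or a hyperbolic metric conformal to $h$.

Given a large $M$, choose compact cores $\Sigma_0\subset\Sigma_1$ such that the annuli of $\Sigma_1\setminus\Sigma_0$ have modulus greater than $M$ for $h$. The same then holds for $h_n$ when $n$ is large. Each component of $\Sigma\setminus\Sigma_0$ is a punctured unit disc for $h_n$. By Gr\"otzsch's estimate, $\Sigma\setminus\Sigma_1$ lies in $\{|z|\le4e^{-2\pi M}\}$ in these discs. By the Schwarz lemma, its $h_n$-area is $O(1/M)$. So no area is lost in the limit, and $h_\infty$ has area $2\pi|\chi(\Sigma)|$. Hence $h_\infty=h$.
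\end{proof}

\begin{proof}[Proof of Theorem D]
By Lemma \ref{lm:formal}, the image of $\Psi$ is the set where $m_1=\dots=m_k=\infty$. By Lemma \ref{lm:decor} and Proposition \ref{prop:ends}, this is the set of tuples in the statement. It is a $G_\delta$ by Lemma \ref{lm:conv}. It is dense, because Proposition \ref{prop:sharp} with $K=\emptyset$ approximates each $\epsilon_j\in\MM$ by recurrent curves while $h_l$ and $h_r$ stay fixed. Proposition \ref{prop:homeo} completes the proof.
\end{proof}

\section{Application to minimal Lagrangian maps}\label{sec:app}

Every orientation preserving homeomorphism of $\RP^1$ has a unique minimal Lagrangian extension to $\h^2$. This is due to Bonsante and Schlenker \cite{BS} in the quasisymmetric case and to Trebeschi in general; see \cite[Appendix A]{DMSST}. We determine the conformal type of the graph in the equivariant setting.

\begin{proof}[Proof of Theorem E]
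Identify the ideal boundary of each funnel with $\R/\Z$ by the coordinates of Lemma \ref{lm:decor}. The graph of $\varphi_j$ is then a curve $\epsilon_j\in\MM$. The meridian of $(h,h',\epsilon_1,\dots,\epsilon_k)$ contains no light-like segment, so it is the graph of an equivariant homeomorphism $\varphi$ of $\RP^1$. Normalise it so that $\varphi(\infty)=\infty$.

In this case $(\sigma,\tau)\mapsto x(\sigma)+i\Delta x$ is a homeomorphism from $P(\CC)$ to $\h^2$, and likewise for $y$. By Theorem \ref{teo:model}, $G_l$ and $G_r$ are proper, so by (M5) they are diffeomorphisms onto $\h^2$. The same theorem shows that $G_r\circ G_l^{-1}$ extends $\varphi$. It is therefore the minimal Lagrangian extension of $\varphi$, and it descends to a map $(\Sigma,h)\to(\Sigma,h')$ whose graph is conformal to $S/\rho$. By Theorem B, this graph has finite conformal type exactly when all the curves $\epsilon_j$ are recurrent. They are then log-singular by Proposition \ref{prop:log}.

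Finally, the curves that contain a light-like segment of length at least $1/n$ form a closed subset of $\MM$, and graphs of bi-Lipschitz maps are dense. So graphs of homeomorphisms form a dense $G_\delta$ in $\MM$. By Proposition \ref{prop:sharp} and Baire's theorem, so do the recurrent ones.
\end{proof}

For recurrent boundary values, $G_l$ and $G_r$ descend to harmonic diffeomorphisms with opposite Hopf differentials from one punctured Riemann surface onto the complete surfaces $(\Sigma,h)$ and $(\Sigma,h')$. Single harmonic diffeomorphisms from parabolic surfaces onto hyperbolic surfaces of infinite area were constructed in \cite{CR,MRR}.

\end{document}
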